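\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\TdR}{\mathrm T_{\mathrm{dR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Deligne's pairing for 1-motives as a symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

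\begin{abstract}
We give a short proof of Bertapelle's theorem that Deligne's pairing between
the de Rham realizations of a $1$-motive and of its Cartier dual exists and is
perfect over an arbitrary base scheme. The product of the two universal
extensions is locally a cotangent bundle, and the pairing is given by its
canonical symplectic form.
\end{abstract}

\section{Introduction}

The de Rham realization $\TdR(M)$ of a $1$-motive $M=[X\to G]$ over a scheme
$S$ is the Lie algebra of the group $\bG^\natural$ occurring in its universal
extension $[X\to\bG^\natural]$. Let $M'=[X'\to G']$ be the Cartier dual and
$\cP$ the Poincar\'e biextension. Over an algebraically closed field, Deligne
(\cite{De}, 10.2.7) put a connection on the pull-back of $\cP$ to
$\bG^\natural\times\bG^{\prime\natural}$ and obtained from its curvature a pairing
\[
\Phi\colon \TdR(M)\otimes\TdR(M')\longrightarrow\cO_S .
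\]
Its perfectness was first proved by comparison with other pairings: by Deligne
over $\mathbb C$, and by Coleman \cite{Co2} for abelian schemes over a
$\ZZ$-flat base. Bertapelle (\cite{Be}, 3.10 and 4.3) showed that $\Phi$ exists
and is perfect for all $M$ and $S$. She builds $\bG^\natural$ from the
universal extension of the abelian part of $M$ by a pull-back and a push-out.
She then transports to $\bG^\natural$, with the help of local splittings, the
Mazur--Messing description of that extension by connections \cite{MM}, and
finally computes $\Phi$ on the two steps of the Hodge filtration. The variant
for Laumon $1$-motives in \cite{BVB}, \S5, follows similar lines.

Here we prove Bertapelle's theorem in two steps, using Cartier duality and two
standard vanishing statements. By its definition, Deligne's connection is pulled
back from a tautological connection on a product $C\times C'$, where $C$ is the
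group of points $g$ of $G$ equipped with an invariant connection on the fibre
$\cP_g$. First, evaluating the functor that defines $G'$ on square-zero
thickenings of $S$ shows that $C$ is itself the universal extension of $M$.
Second, the tautological connection form identifies $C\times C'$ locally with
the cotangent bundle of $G\times G'$. The curvature is therefore
\[
R=\sum_i dp_i\wedge dq_i
\]
in suitable coordinates, and $\Phi$ is perfect (Theorem~\ref{thm.perfect}).
There is no reduction to abelian schemes. The existence of universal extensions
and the Mazur--Messing description are consequences of the first step and are
not assumed.

Several ideas are borrowed. The group $C$ and the connection are Deligne's
(\cite{De}, 10.2.7.4), and the language of normal differentials is Coleman's
\cite{Co1}. Proposition~\ref{pro.ext} is the dual numbers argument by which
\cite{Be}, 2.2--2.3, computes the vector part of $\bG^\natural$; we keep track
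of the extensions it produces, and so obtain the whole group. For abelian
schemes, Maculan (\cite{Ma}, \S2) has obtained the universal extension in a
similar way from the first-order restriction of the Poincar\'e bundle. The second
step is the classical fact that the connections on a line bundle form a twisted
cotangent bundle (cf.\ \cite{BB}, \S2). The Liouville form also appears, on the
subgroup $\om_{G}\times G$, in \cite{Be}, 4.1--4.2.

A short final section derives from the same description of $\bG^\natural$ the
exact sequence of \cite{Be} that relates it to $\natural$-extensions of $M'$.

\section{Vector extensions of $1$-motives}

Throughout, $S$ is an arbitrary scheme, groups are commutative, and extensions
are extensions of fppf sheaves. Products and differentials are relative to the
base under consideration. For a smooth group $H$ we write $\om_H$ for its
cotangent sheaf along the unit section, identified with the sheaf of invariant
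differentials. A \emph{vector group} is a locally free $\cO_S$-module of finite
rank, viewed as a group scheme.

Let $M=[u\colon X\to G]$ be a $1$-motive over $S$. Thus $X$ is \'etale locally
some $\ZZ^r$, and $G$ is an extension of an abelian scheme $A$ by a torus $T$.
Put $M_A=[X\to A]$. An \emph{extension} of $M$ by a group $H$ consists of an
extension $E$ of $G$ by $H$ and a homomorphism $X\to E$ above $u$; the
isomorphism classes form a group $\Ext^1(M,H)$. An extension
$M^\natural=[X\to\bG^\natural]$ by a vector group $V$ is \emph{universal} if
push-out gives a bijection $\Hom_{\cO_S}(V,W)\to\Ext^1(M,W)$ for each vector
group $W$. One then sets $\TdR(M)=\Lie(\bG^\natural)$.

We use two standard facts: $\Hom(A,H)=0$ when $H$ is affine over $S$, and an
extension of a torus by a vector group has exactly one splitting (cf.\
\cite{De}, 10.1.7; \cite{ABV}, proof of 2.2.1). It follows that extensions of
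$M_A$ by $\Gm$, and of $M$ by a vector group $W$, have no non-trivial
automorphisms. It also follows that pull-back is a bijection
\begin{equation}\label{eq.torus}
\Ext^1(M_A,W)\xrightarrow{\ \sim\ }\Ext^1(M,W),
\end{equation}
with inverse $E\mapsto E/T$.

\subsection{Cartier duality}

A \emph{biextension} $\cP$ of two complexes $M_i=[u_i\colon X_i\to G_i]$ by
$\Gm$ is a $\Gm$-torsor on $G_1\times G_2$ with two compatible partial group
laws $+_1$ and $+_2$, trivialized as a biextension over $X_1\times G_2$ and over
$G_1\times X_2$, the two trivializations being equal over $X_1\times X_2$
(\cite{De}, 10.2.1). The fibre $\cP_g$ at $g\in G_1(S')$ is, under $+_2$, an
extension of $M_{2,S'}$ by $\Gm$. The fibre $\cP^h$ at $h\in G_2(S')$ is, under
$+_1$, an extension of $M_{1,S'}$ by $\Gm$. The unit sections of the two laws
trivialize $\cP_0$ and $\cP^0$.

The Cartier dual of $M$ is a $1$-motive $M'=[u'\colon X'\to G']$, where $G'$ is
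an extension of the dual abelian scheme $A'$ by a torus $T'$. It comes with the
Poincar\'e biextension $\cP$ of $(M,M')$, and has the following defining
property (\cite{De}, 10.2.11--10.2.14; over a base, \cite{Ra}, 2.4.1, and
\cite{ABV}, 1.2).

\begin{itemize}
\item[(D)] \emph{As a biextension of $(M,[0\to G'])$, $\cP$ is the pull-back of
a biextension $\bar\cP$ of $(M_A,[0\to G'])$, and for every $S$-scheme $S'$ the map
\[
G'(S')\longrightarrow\Ext^1(M_{A,S'},\Gm),\qquad h\longmapsto\bar\cP^{h},
\]
is bijective. The same holds with $M$ and $M'$ interchanged.}
\end{itemize}

\subsection{Vector extensions via infinitesimal points}

For a vector group $W$ and an $S$-scheme $Y$, let
$Y[W]=\Spec(\cO_Y\oplus W_Y)$, where $W_Y$ is an ideal of square zero. If $H$ is
a smooth group over $Y$, call a point $r\in H(Y[W])$ \emph{infinitesimal} when
it restricts to the unit on $Y$. Such a point is the same thing as a linear map
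$r^*\colon\om_H\to W_Y$.

Given a linear map $f\colon\om_{G'}\to W$, let $t_f\in G'(S[W])$ be the
corresponding infinitesimal point, and put
\[
E_f(S')=\{(g,r)\mid g\in G(S'),\ r\in\cP_g(S'[W])\text{ infinitesimal and
lying above }t_f\}.
\]
Such pairs are added by means of $+_1$. A section $y$ of $W$ acts on them by
multiplying $r$ by the unit $1-y$. The trivialization of $\cP$ over
$X\times G'$, evaluated at $(x,t_f)$, gives a map $X\to E_f$ above $u$.

\begin{proposition}\label{pro.ext}
With these structures $E_f$ is an extension of $M$ by $W$, and $f\mapsto E_f$ is
a bijection $\Hom_{\cO_S}(\om_{G'},W)\to\Ext^1(M,W)$.
\end{proposition}

\begin{proof}
The schemes $Y$ and $Y[W]$ have the same underlying space, on which the sequence
\[
0\longrightarrow W_Y\xrightarrow{\ y\mapsto1-y\ }\cO_{Y[W]}^*
\longrightarrow\cO_Y^*\longrightarrow1
\]
is exact. Torsors under $W$ or $\Gm$ are Zariski locally trivial. Hence
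$\Gm$-torsors $L$ on $Y[W]$ equipped with a section over $Y$ are equivalent to
$W$-torsors on $Y$: one sends $L$ to the torsor $\delta(L)$ of its sections that
extend the given one. The functor $\delta$ commutes with sums of torsors and
with pull-back in $Y$.

An extension of a $1$-motive $N=[X\to B]$ amounts to a torsor $E$ on $B$, an
isomorphism $\mathrm{pr}_1^*E+\mathrm{pr}_2^*E\to\mu^*E$ on $B^2$, where $\mu$
is the addition, and a section of $E$ over $X$. These are subject to
associativity, commutativity and additivity, which are identities on $B^3$,
$B^2$ and $X^2$ (cf.\ \cite{SGA7}, VII, \S1). So $\delta$ is an equivalence from
extensions of $N_{S[W]}$ by $\Gm$ trivialized over $S$ to extensions of $N$ by
$W$. By construction $E_f=\delta(\cP^{t_f})$, and this is the pull-back to $M$
of $\delta(\bar\cP^{t_f})$.

For $N=M_A$ a trivialization over $S$ is unique when it exists. Therefore
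$f\mapsto E_f$ is the composite of the bijections
\begin{align*}
\Hom_{\cO_S}(\om_{G'},W)&=\ker\big(G'(S[W])\to G'(S)\big)\\
&\simeq\ker\big(\Ext^1(M_{A,S[W]},\Gm)\to\Ext^1(M_A,\Gm)\big)\\
&\simeq\Ext^1(M_A,W)\simeq\Ext^1(M,W),
\end{align*}
given in turn by (D), by $\delta$ and by (\ref{eq.torus}).
\end{proof}

\section{The canonical $\natural$-structure}

\subsection{Connections and normal differentials}

A \emph{connection} on a $\Gm$-torsor $Q\to Z$ assigns to each local section $s$
a $1$-form $\nabla(s)$ on its domain, in such a way that
$\nabla(\lambda s)=d\lambda/\lambda+\nabla(s)$ for units $\lambda$. Equivalently,
$\nabla(s)=s^*\eta$ for a $1$-form $\eta$ on $Q$ whose pull-back under the action
$\Gm\times Q\to Q$ is $dz/z+\eta$; here $z$ is the coordinate of $\Gm$. The
\emph{curvature} is the $2$-form on $Z$ given locally by $d(\nabla(s))$. A
section $s$ is \emph{horizontal} if $\nabla(s)=0$, and an isomorphism of torsors
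is horizontal if it preserves the connections.

\begin{definition}[\cite{MM}, \cite{De}]
A \emph{$\natural$-structure} on an extension of a smooth group by $\Gm$ is a
connection for which the group law is horizontal. A $\natural$-structure on a
biextension of complexes is a connection for which both partial laws and both
trivializations are horizontal.
\end{definition}

For an extension $Q$ of a smooth group $H$, the condition reads
$\mu^*\eta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ on $Q^2$. It says that $\eta$
is invariant (and hence closed, so that the curvature is zero). Thus the
$\natural$-structures on $Q$ are the \emph{normal differentials}, that is, the
sections of $\om_Q$ that map to $dz/z$ in the exact sequence
\[
0\longrightarrow\om_H\longrightarrow\om_Q\longrightarrow\cO\cdot dz/z
\longrightarrow0 .
\]
They form a torsor under $\om_H$.

\subsection{The tautological connection}

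We now recall Deligne's construction, which makes sense over any base. Let $\cP$
be any biextension of two $1$-motives $(M_1,M_2)$ by $\Gm$, and put
\begin{align*}
C_1(S')&=\{(g,\eta)\mid g\in G_1(S'),\ \eta\text{ a normal differential on }\cP_g\},\\
C_2(S')&=\{(h,\xi)\mid h\in G_2(S'),\ \xi\text{ a normal differential on }\cP^h\}.
\end{align*}
Then $C_1$ is an $\om_{G_2}$-torsor over $G_1$, and in particular a smooth
$S$-scheme. Define $(g,\eta)+(\tilde g,\tilde\eta)=(g+\tilde g,\zeta)$ by
\begin{equation}\label{eq.sum}
(+_1)^*\zeta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\tilde\eta
\qquad\text{on }\cP_g\times_{G_2}\cP_{\tilde g}.
\end{equation}
There is exactly one such $\zeta$, because $+_1$ identifies $\cP_{g+\tilde g}$
with the quotient of this fibre product by the antidiagonal $\Gm$, on which the
right-hand side vanishes. This law makes $C_1$ an extension of $M_1$ by
$\om_{G_2}$. The inclusion of $\om_{G_2}$ and the lifting of $u_1$ are
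\[
w\longmapsto(0,dz/z+w),\qquad v_1(x)=(u_1(x),dz/z),
\]
where $\cP_0$ and $\cP_{u_1(x)}$ are identified with $\Gm\times G_2$ by their
given trivializations. In the same way $C_2$ is an extension of $M_2$ by
$\om_{G_1}$.

Put $Z=G_1\times G_2$. The projection $\pi\colon C_1\times C_2\to Z$ is a torsor
under $\om_Z=\om_{G_1}\oplus\om_{G_2}$, and invariant differentials identify the
cotangent bundle $T^*Z$ with $Z\times\om_Z$. Let $s$ be a section of $\cP$ over
an open set $U\subset Z$. To a point $c=((g,\eta),(h,\xi))$ of $\pi^{-1}U$, with
values in any $S$-scheme, we attach the covector at $(g,h)$
\begin{equation}\label{eq.theta}
\theta_s(c)=\big(s(\cdot,h)^*\xi\big)_g+\big(s(g,\cdot)^*\eta\big)_h
\ \in\ \om_{G_1}\oplus\om_{G_2}.
\end{equation}
Thus $\theta_s$ is a section of $\pi^*\Omega^1_U$, and hence a $1$-form on
$\pi^{-1}U$. Replacing $s$ by $\lambda s$ adds to the two terms the two
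components of $d\lambda/\lambda$. So there is a unique connection $\nabla$ on
$\pi^*\cP$ with $\nabla(\pi^*s)=\theta_s$ for all $s$. We call it the
\emph{tautological connection}: it is given by $\xi$ in the direction of $C_1$
and by $\eta$ in the direction of $C_2$.

\begin{lemma}\label{lem.taut}
The connection $\nabla$ is a $\natural$-structure on the pull-back of $\cP$ to
$([X_1\to C_1],[X_2\to C_2])$.
\end{lemma}

\begin{proof}
Horizontality is the vanishing of a $1$-form, so on a product it can be tested
in the direction of each factor. The law $+_1$ lives over $C_1^2\times C_2$. It
is horizontal in the direction of $C_1^2$ because $\xi$ is invariant, and in the
direction of $C_2$ by (\ref{eq.sum}). The trivialization over $X_1\times C_2$ is
horizontal in the direction of $C_2$ by the definition of $v_1$, and in the
direction of $X_1$ because $X_1$ is \'etale. The other two conditions are
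symmetric.
\end{proof}

\begin{proposition}\label{pro.univ}
If $\cP$ is the Poincar\'e biextension of $(M,M')$, then $C:=C_1$ and $C':=C_2$
are universal extensions of $M$ and $M'$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $C$. By Proposition~\ref{pro.ext} it is enough
to show that $E_f$ is the push-out of $C$ along $f$, for every linear
$f\colon\om_{G'}\to W$.

A point $(g,\eta)\in C(S')$ gives a decomposition
$\om_{\cP_g}=\om_{G'}\oplus\cO\eta$ over $S'$. Let $r$ be the infinitesimal point
of $\cP_g$ such that $r^*=f$ on $\om_{G'}$ and $r^*\eta=0$. Then
$(g,\eta)\mapsto(g,r)$ is a map $C\to E_f$ over $G$. It is additive, since
(\ref{eq.sum}) gives $(r+_1\tilde r)^*\zeta=r^*\eta+\tilde r^*\tilde\eta=0$. On a
trivialized fibre $\Gm\times G'$ we have
\[
(1-y,t_f)^*(dz/z+w)=f(w)-y,
\]
so $\eta=dz/z+w$ is sent to $r=(1-f(w),t_f)$. Taking $g=0$ shows that our map
induces $f$ on the vector groups. Taking $g=u(x)$ and $w=0$ shows that it
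respects the liftings of $u$.
\end{proof}

In particular every $1$-motive has a universal extension, and its formation
commutes with base change. Return to an arbitrary biextension $\cP$ of
$(M_1,M_2)$. By the universal property and the absence of automorphisms, there
are unique morphisms $\gamma_i\colon\bG_i^\natural\to C_i$ of extensions of $M_i$
that are linear on the vector groups.

\begin{definition}\label{def.can}
The \emph{canonical $\natural$-structure} on the pull-back of $\cP$ to
$(M_1^\natural,M_2^\natural)$ is $(\gamma_1\times\gamma_2)^*\nabla$.
\end{definition}

It is a $\natural$-structure by Lemma~\ref{lem.taut}. It is the one constructed
in \cite{De}, 10.2.7.4, and in \cite{Be}, 3.10, whose two partial connections
are by definition the pull-backs of $\eta$ along $\gamma_1$ and of $\xi$ along
$\gamma_2$.

\section{Perfectness of $\Phi$}

Let $R$ be the curvature of the canonical $\natural$-structure. Along the unit
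section it is an alternating form on $\TdR(M_1)\oplus\TdR(M_2)$ with values in
$\cO_S=\Lie(\Gm)$. It vanishes on each summand, since the trivializations at
$0\in X_2$ and at $0\in X_1$ are horizontal sections over
$\bG_1^\natural\times0$ and $0\times\bG_2^\natural$. Hence
\begin{equation}\label{eq.Phi}
R\big((a,b),(\tilde a,\tilde b)\big)=\Phi(a,\tilde b)-\Phi(\tilde a,b)
\end{equation}
for a unique $\Phi\colon\TdR(M_1)\otimes\TdR(M_2)\to\cO_S$. This defines
\emph{Deligne's pairing} for any biextension over any base.

For Cartier duals, Proposition~\ref{pro.univ} gives exact sequences
\[
0\to\om_{G'}\to\TdR(M)\to\Lie(G)\to0,\qquad
0\to\om_{G}\to\TdR(M')\to\Lie(G')\to0 .
\]
We denote both surjections by a bar.

\begin{theorem}[Bertapelle]\label{thm.perfect}
Let $M$ be a $1$-motive over an arbitrary scheme $S$. The pairing
$\Phi\colon\TdR(M)\otimes\TdR(M')\to\cO_S$ attached to the Poincar\'e
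biextension is perfect. Moreover, for $w'\in\om_{G'}$ and $w\in\om_G$,
\[
\Phi(w',b)=\langle w',\bar b\rangle,\qquad\Phi(a,w)=-\langle w,\bar a\rangle .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{pro.univ} we may take $\bG^\natural=C$ and
$\bG^{\prime\natural}=C'$. The $\gamma_i$ are then identities, and $R$ is the
curvature of the tautological connection. Cover $Z=G\times G'$ by open sets $U$
that carry a section $s$ of $\cP$ and \'etale coordinates $q_1,\dots,q_n$ over
$S$.

Adding $w'\in\om_{G'}$ to $\eta$ and $w\in\om_G$ to $\xi$ adds $w+w'$ to the
covector (\ref{eq.theta}). Therefore
\[
\theta_s\colon\pi^{-1}U\longrightarrow T^*U
\]
is a morphism of $\om_Z$-torsors over $U$, and so an isomorphism. In other words,
if we write $\theta_s=\sum_ip_i\,dq_i$, then $(p_1,\dots,p_n)$ identifies
$\pi^{-1}U$ with $\mathbb A^n_U$. The $dp_i$ and $dq_i$ are thus a basis of the
$1$-forms on $\pi^{-1}U$, and
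\[
R=d\theta_s=\sum_i dp_i\wedge dq_i
\]
identifies the tangent bundle of $C\times C'$ with its dual. By (\ref{eq.Phi}),
this isomorphism is, along the unit section, the direct sum of the maps
$\TdR(M)\to\TdR(M')^\vee$ and $\TdR(M')\to\TdR(M)^\vee$ induced by $\Phi$ and
$-\Phi$. Hence $\Phi$ is perfect.

Finally, view $\alpha\in\om_Z$ as a tangent vector along the fibres of $\pi$.
Then $dq_i(\alpha)=0$, and $R(\alpha,\cdot)=\sum_idp_i(\alpha)\,dq_i=\pi^*\alpha$.
With (\ref{eq.Phi}), the cases $\alpha=w'$ and $\alpha=w$ are the two formulas.
\end{proof}

The two formulas are the diagram in the introduction of \cite{Be}, where the
sign due to the antisymmetry of $R$ is left implicit.

\begin{example}\label{ex}
Let $M=[\ZZ\to0]$ and $M'=[0\to\Gm]$, and let $t$ be the coordinate of $G'$. The
torsor $\cP$ is trivial, and its trivialization over $\{n\}\times G'$ is
$z=t^n$. Writing $\eta=dz/z+x\,dt/t$ identifies $C$ with $\Ga$ and gives
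$v_1(n)=-n$. For the section $z=1$ we get $\theta_s=x\,dt/t$ and
$R=dx\wedge dt/t$.
\end{example}

\begin{remark}
We have not used any uniqueness of $\natural$-structures. When $S$ is flat over
$\ZZ$, uniqueness holds by the argument of \cite{De}, 10.2.7.4. Locally on $S$,
the difference of two $\natural$-structures is a sum of terms $F\omega$. Here
$\omega$ runs through a basis of invariant differentials of one factor, and $F$
is a homomorphism from the other factor $\bG_i^\natural$ to $\Ga$ that kills
$X_i$. By flatness the restriction of $F$ to the vector group is linear. It
pushes $M_i^\natural$ out to a trivial extension, so it is zero. Then $F$
factors through $G_i$ and vanishes.

In characteristic $p$ the theorem depends on the choice made in
Definition~\ref{def.can}. In Example~\ref{ex} the form $x^p\,dt/t$ gives a second
$\natural$-structure, because $x^p-x$ is additive and vanishes on $\ZZ$, and its
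curvature is zero. So the hypothesis of the uniqueness clauses in \cite{Be},
3.9--3.10, is not sufficient in characteristic $p$. The proof of perfectness
given there does not use these clauses either.
\end{remark}

\section{An application to $\natural$-extensions}

Let $\underline{\Ext}^\natural(M',\Gm)$ be the fppf sheaf associated with the
isomorphism classes of extensions of $M'$ by $\Gm$ equipped with a normal
differential. We recall one more part of the construction of $M'$. By (D), each
$\cP_g$ is pulled back from $[X'\to A']$, so it has a canonical splitting over
$T'$. The trivialization of $\cP_{u(x)}$ differs from this splitting by a
character of $T'$, and this identifies $X$ with $\underline{\Hom}(T',\Gm)$.

\begin{proposition}[cf.\ \cite{Be}, \S5.1]
Let $[v\colon X\to\bG^\natural=C]$ be the universal extension of
Proposition~\ref{pro.univ}, and let $\varphi(g,\eta)$ be the class of
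$(\cP_g,\eta)$. Then the following sequence is exact:
\[
X\xrightarrow{\ v\ }\bG^\natural\xrightarrow{\ \varphi\ }
\underline{\Ext}^\natural(M',\Gm)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
The map $\varphi$ is additive by (\ref{eq.sum}), and $\varphi v=0$ by the
definition of $v$. For the rest we work locally on the base.

An extension $Q$ of $M'$ by $\Gm$ splits over $T'$, since its restriction to
$T'$ is a torus. It is then the pull-back of the extension $Q/T'$ of
$[X'\to A']$, so by (D) it is some $\cP_g$. Thus $\varphi$ is surjective.

Suppose that $(\cP_g,\eta)$ has a horizontal trivialization $\sigma$ as an
extension of $M'$. After subtracting a suitable $v(x)$ from $(g,\eta)$, we may
assume that $\sigma$ is the canonical splitting over $T'$. Then $\sigma$ descends
to $[X'\to A']$, so $g=0$ by (D). Trivializations over $[X'\to A']$ are unique,
so $\sigma$ is the given trivialization of $\cP_0$. As it is horizontal,
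$\eta=dz/z$, that is, $(g,\eta)=0$.
\end{proof}

\end{document}
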